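\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\mmul}{{\widehat{\mathsf{k}}}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lind}{\mathcal{L}}
\newcommand{\cell}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
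\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\matten}{\otimes_{\mathrm{M}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large Quantum random walks and thermalisation:\\
necessary and sufficient conditions}\\[1ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
Necessary and sufficient conditions are found for quantum random walks
on an operator space, with particles in any normal state, to converge
in norm on exponential vectors. This extends a theorem of Belton
(2012, arXiv:1209.5059), removes the conditional expectation from it
and supplies a converse. The approximation error is determined up to
constant factors, and the cocycles which can occur as limits for a
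given state are classified. Unbounded interactions are allowed: for a
finite-dimensional system and diffusive scaling, the walk converges
precisely when the interaction has mean zero and finite variance.
\end{abstract}

\section{Introduction}

A quantum random walk models a system which meets a chain of identical
particles one at a time, each for a period~$\tau$. As $\tau\to0$, the
joint evolution may approach a quantum stochastic cocycle. Limit
theorems of this Donsker type were proved by Lindsay and
Parthasarathy~\cite{LiP} and by Attal and Pautrat~\cite{AtP}. Attal
and Joye~\cite{AtJ} found that, when the particles are in a thermal
state, some of the expected noises are missing from the limit; this is
thermalisation.

Belton treated walks on an operator space $\V\subseteq\B(\ini)$, first
with particles in a vector state~\cite{B1}, then in a faithful normal
state~\cite{B2} and finally in any normal state $\rho$ on
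$\B(\Ks)$~\cite{B3}. Let $\Phi$ be the generator of the walk, let
$\Phi'(a):=\Phi(a)-a\otimes I_\Ks$, and write
$\Ks=\Ks_0\oplus\Ks_0^\perp$, where $\Ks_0$ is the support of~$\rho$.
Choose a state-preserving conditional expectation on $\B(\Ks_0)$, with
ampliation~$\delta_0$ and complement~$\delta_0^\perp$. Then
\cite[Theorem~4.5]{B3} asserts that the walks converge if
\begin{equation}\label{eqn:old}
a\mapsto\begin{bmatrix}
(\tau^{-1}\delta_0+\tau^{-1/2}\delta_0^\perp)\bigl(\Phi'(a)^0_0\bigr)
&\tau^{-1/2}\Phi'(a)^0_\times\\[1ex]
\tau^{-1/2}\Phi'(a)^\times_0&\Phi'(a)^\times_\times
\end{bmatrix}
\end{equation}
does so, in the completely bounded norm if $\Ks$ is infinite
dimensional. For a faithful state this makes the steps uniformly
small, which is far more than Donsker's theorem asks. It excludes, for
instance, a chain of thermal oscillators.

Subsequent work gives sufficient conditions in Banach
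algebras~\cite{DaL} and for the strong convergence of operator-valued
walks~\cite{BGL}, and identifies quasifree limits for a class of
faithful states and bounded interactions~\cite{BGLZ}. The closest
result with a converse is that of Bouten and van
Handel~\cite[Theorem~1]{BvH}. It is a Trotter--Kato criterion for
unitary walks to converge strongly to a given unitary cocycle with
finite-dimensional noise, whose coefficients may be unbounded.

The question of norm convergence is settled below. Let
$(\mmul,\pi,\omega)$ be the GNS representation of~$\rho$, let
$\wt\pi$ and $\wt\rho$ be the ampliations of $\pi$ and~$\rho$, and let
$\Theta:=\wt\pi\circ\Phi'$. Theorem~\ref{thm:main} shows that the
walks converge in norm on exponential vectors \emph{if and only if}
the maps
\begin{equation}\label{eqn:new}
\tau^{-1}\,\wt\rho\circ\Phi',\qquad
\tau^{-1/2}\,\Theta(\cdot)E_\omega,\qquad
\tau^{-1/2}E^\omega\Theta(\cdot)E_x\quad\text{and}\quad
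\Phi'(\cdot)E_\xi
\end{equation}
converge in norm for each $x\in\mmul$ and $\xi\in\Ks$. The limit is
then automatically a cocycle. There is no positivity, contractivity or
uniform boundedness hypothesis, and no restriction on dimension. For
$*$-homomorphic walks and a faithful state only the first two
conditions remain: the rescaled mean converges, and the rescaled
fluctuation converges in mean square.

The method also yields the following.
\begin{itemize}
\item The error is bounded above \emph{and below} by constant
multiples of the sum of $\tau^{1/2}$ and the error in the rescaled
generator (Theorem~\ref{thm:rate}).
\item For separable $\Ks$, the possible limits are described exactly
(Theorem~\ref{thm:limits}). If $\dim\Ks=N<\infty$ then they involve
$N^2-1$ noises, whatever the state.
\item The Hamiltonians $H+\tau^{-1/2}Z$, with $H$ bounded and $Z$
self adjoint, which give convergent walks are identified
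(Theorem~\ref{thm:donsker}).
\end{itemize}
Convergence pointwise on $\V$ is characterised as well, in
Theorem~\ref{thm:point}, but there the rescaled generators are assumed
to be bounded. This follows from the hypotheses of~\cite{B3}, so the
whole of \cite[Theorem~4.5]{B3} is recovered. Pointwise limits with
unbounded generators are not treated, so the theorem of~\cite{BvH} is
not subsumed.

The tools have well-known origins. Generators with completely bounded
columns come from Lindsay and Wills~\cite{LiW} and Lindsay and
Skalski~\cite{LiS}. The kernels used below belong to the
Guichardet--Maassen picture of Fock space~\cite{Mey}. The converse
adapts the averaging argument which shows that a norm-continuous
semigroup has a bounded generator; for infinitesimal characterisations
of cocycles in continuous time, see~\cite{Lin}.

Section~\ref{sec:vac} deals with the vacuum state and contains the
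analysis. The main theorem is deduced in Section~\ref{sec:main}, the
limits are classified in Section~\ref{sec:therm}, and
Section~\ref{sec:app} concerns repeated interactions.

\subsection{Conventions and notation}

Inner products are linear on the right, and $\V$ is a non-zero closed
subspace of $\B(\ini)$. For a vector $x$ in a Hilbert space $\Hs$, the
operator $E_x$ sends $u$ to $u\otimes x$, and $E^x:=E_x^*$. The matrix
space $\V\matten\B(\Hs)$ consists of those $T\in\B(\ini\otimes\Hs)$
with $E^xTE_y\in\V$ for all $x$ and~$y$. Operators on a noise space
are identified with their ampliations. The letter $C$ stands for
constants which may change from line to line.

\section{Walks with particles in the vacuum state}\label{sec:vac}

Let $\mmul=\C\omega\oplus\mul$, where $\omega$ is a unit vector, let
$\Delta$ be the projection onto~$\mul$, and let $\wh c:=\omega+c$ for
$c\in\mul$.

\subsection{Columns}

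\begin{notation}
Two settings are handled together. In the first, maps between operator
spaces are completely bounded, $\|\cdot\|$ is the completely bounded
norm and $\kappa:=1$. In the second, $\mmul$ is finite dimensional,
maps are merely bounded, $\|\cdot\|$ is the operator norm and
$\kappa:=(\dim\mmul)^{1/2}$. These cover all the norms used
in~\cite{B3}. In either setting, $\M(\Hs)$ is the Banach space of such
maps from $\V$ to
\[
\{T\in\B(\ini;\ini\otimes\Hs):E^xT\in\V\text{ for all }x\in\Hs\}.
\]
The Banach algebra $\M:=\M(\C)$ has unit~$\iota$. If $\phi\in\M$ and
$x\in\Hs$ then $\phi\otimes x:=E_x\phi(\cdot)\in\M(\Hs)$.
\end{notation}

\begin{definition}
Let $\alpha\in\M(\Hs)$ and $\beta\in\M(\Hs')$, where $\Hs'$ is $\C$,
$\mul$ or~$\mmul$. The product
$\alpha\bullet\beta\in\M(\Hs\otimes\Hs')$ is determined by
\[
E^{x\otimes y}(\alpha\bullet\beta)(a)=E^x\alpha\bigl(E^y\beta(a)\bigr).
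\]
Relative to an orthonormal basis of $\Hs'$, it applies $\alpha$ to
each entry of the column $\beta(a)$. Hence
$\|\alpha\bullet\beta\|\le\kappa\|\alpha\|\,\|\beta\|$, and $\kappa$
may be omitted if $\Hs'=\C$. Longer products are bracketed from the
left, and the defining identity shows that they may be regrouped.
\end{definition}

\begin{definition}
A \emph{column generator} is a bounded linear map
$\psi:\mmul\to\M(\mmul)$; $x\mapsto\psi_x$. Its norm is
$\|\psi\|_\col$. For $c\in\mul$, let
\begin{equation}\label{eqn:lg}
\ell^\psi_c:=E^\omega\psi_{\wh c}\quad\text{and}\quad
\gamma^\psi_c:=\Delta\psi_{\wh c}+\iota\otimes c,\quad\text{so that}\quad
\psi_{\wh c}=\ell^\psi_c\otimes\omega+\gamma^\psi_c-\iota\otimes c.
\end{equation}
A map $\psi:\V\to\V\matten\B(\mmul)$ is viewed as a column generator
by setting $\psi_x:=\psi(\cdot)E_x$.
\end{definition}

\begin{notation}
The Boson Fock space over $L^2(\R_+;\mul)$ is realised as
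\[
\F=\bigoplus_{r\ge0}L^2(\Sigma_r;\mul^{\otimes r}),\qquad
\Sigma_r:=\{s\in\R_+^r:s_1<\dots<s_r\},
\]
with exponential vectors
$\varepsilon(f)(s)=f(s_1)\otimes\dots\otimes f(s_r)$. Given $\tau>0$,
the \emph{cells} are the intervals $\cell_i:=[i\tau,(i+1)\tau)$, and
$f_\tau$ is obtained by averaging $f$ over each cell. The co-isometry
$D_\tau$ from $\F$ onto $\bigotimes_{i\ge0}\mmul$, stabilised
by~$\omega$, is such that
\[
D_\tau\varepsilon(f)=\bigotimes_{i\ge0}\bigl(\omega+\tau^{1/2}f_\tau(i\tau)\bigr).
\]
Thus $D_\tau^*$ sends the tensor with $x_1,\dots,x_r\in\mul$ at sites
$i_1<\dots<i_r$, and $\omega$ elsewhere, to the function equal to
$\tau^{-r/2}x_1\otimes\dots\otimes x_r$ on
$\cell_{i_1}\times\dots\times\cell_{i_r}$ and zero elsewhere.
\end{notation}

\begin{definition}
As in \cite[Section~2]{B3}, the walk generated by
$\Phi:\V\to\V\matten\B(\mmul)$ is given by
$\Phi^{(N)}(\cdot)E_{x_1\otimes\dots\otimes x_N}=
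\Phi_{x_1}\bullet\dots\bullet\Phi_{x_N}$. With step size $\tau$, the
embedded walk and the modified generator are
\begin{align*}
J_t(a)&:=D_\tau^*\bigl(\Phi^{(\lfloor t/\tau\rfloor)}(a)\otimes I\bigr)D_\tau\\
\text{and}\quad
m(a)&:=(\tau^{-1/2}\Delta^\perp+\Delta)\bigl(\Phi(a)-a\otimes I\bigr)
(\tau^{-1/2}\Delta^\perp+\Delta).
\end{align*}
Write $J_t^f:=J_t(\cdot)E_{\varepsilon(f)}\in\M(\F)$. The definition
of $m$ is equivalent to the identity
\begin{equation}\label{eqn:step}
\Phi_{\omega+\tau^{1/2}c}=(\iota+\tau\ell^m_c)\otimes\omega+\tau^{1/2}\gamma^m_c
\qquad\text{for all }c\in\mul.
\end{equation}
For sequences $\Phi_n$ and $\tau_n$, the corresponding objects are
$J^{n,f}_t$ and~$m_n$.
\end{definition}

\subsection{Kernels for cocycles and walks}

Strongly measurable functions $K:\Sigma_r\to\M(\mul^{\otimes r})$,
one for each $r\ge0$, define an element $K\in\M(\F)$ with
\begin{equation}\label{eqn:pyth}
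\|K\|^2\le\sum_{r\ge0}\int_{\Sigma_r}\|K(s)\|^2\rd s,
\end{equation}
provided the sum is finite. Indeed,
$\|K(a)u\|^2=\sum_r\int\|K(s)(a)u\|^2\rd s$ for $u\in\ini$, and
likewise for matrices over~$\V$. The same inequality holds with both
sides evaluated at any $a\in\V$.

\begin{definition}
Let $\ell\in L^1(\R_+;\M)$ and $\gamma\in L^2(\R_+;\M(\mul))$. Let
$P_{s,t}=\iota+\int_s^tP_{s,v}\,\ell(v)\rd v$ for
$0\le s\le t\le\infty$, and set
\begin{equation}\label{eqn:kernel}
K[\ell,\gamma](s):=P_{0,s_1}\bullet\gamma(s_1)\bullet P_{s_1,s_2}\bullet
\dots\bullet\gamma(s_r)\bullet P_{s_r,\infty}\qquad(s\in\Sigma_r).
\end{equation}
If $\ell$ and $\gamma$ are constant on cells, $K_\tau[\ell,\gamma](s)$
is defined to be zero when two of the $s_i$ share a cell. Otherwise,
removing the cells which contain $s_1,\dots,s_r$ leaves $r+1$ runs of
cells, possibly empty. Then $K_\tau[\ell,\gamma](s)$ is given
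by~\eqref{eqn:kernel}, with each $P$ replaced by the ordered product
of $\iota+\tau\ell(i\tau)$ over the corresponding run.
\end{definition}

\begin{lemma}\label{lem:kernel}
Suppose $\|\ell\|_1$, $\|\ell'\|_1$, $\|\gamma\|_2$ and
$\|\gamma'\|_2$ are at most~$M$. Then, with $C$ depending only on $M$
and~$\kappa$,
\begin{equation}\label{eqn:lip}
\|K[\ell,\gamma]-K[\ell',\gamma']\|\le
C\bigl(\|\ell-\ell'\|_1+\|\gamma-\gamma'\|_2\bigr).
\end{equation}
If $\ell$ and $\gamma$ are constant on cells,
$\eta:=\sup_i\int_{\cell_i}\|\ell\|$ and
$\zeta:=\sup_i\int_{\cell_i}\|\gamma\|^2$, then
\begin{equation}\label{eqn:disc}
\|K_\tau[\ell,\gamma]-K[\ell,\gamma]\|\le C(\eta+\zeta^{1/2}).
\end{equation}
\end{lemma}
\begin{proof}
Each $P$, and each product which replaces it, has norm at most $e^M$.
With $b:=\kappa e^M$, both kernels are therefore bounded by
\begin{equation}\label{eqn:dom}
e^Mb^r\|\gamma(s_1)\|\cdots\|\gamma(s_r)\|.
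\end{equation}
The integral of a symmetric function over $\Sigma_r$ is $1/r!$ times
its integral over $\R_+^r$, so the sum in~\eqref{eqn:pyth} is finite.

Duhamel's formula gives
$\|P_{s,t}-P'_{s,t}\|\le e^{2M}\|\ell-\ell'\|_1$. Let
$g:=\max(\|\gamma\|,\|\gamma'\|)$, so that $\|g\|_2\le2M$. Changing
one factor at a time bounds the difference of the kernels
in~\eqref{eqn:lip} by
\[
b^r\Bigl((r+1)e^{2M}\|\ell-\ell'\|_1\prod_ig(s_i)+
e^M\sum_i\|\gamma(s_i)-\gamma'(s_i)\|\prod_{j\ne i}g(s_j)\Bigr).
\]
This is symmetric in $s$, and its norm in $L^2(\Sigma_r)$ is at most
$C^{r+1}(r!)^{-1/2}(\|\ell-\ell'\|_1+\|\gamma-\gamma'\|_2)$. Summing
the squares gives~\eqref{eqn:lip}.

For~\eqref{eqn:disc}, first let the $s_i$ lie in distinct cells. Each
$P$ is the product of $\exp(\tau\ell(i\tau))$ over a run, together
with at most two exponentials from incomplete cells. As
$\|e^X-\iota\|\le\|X\|e^{\|X\|}$ and
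$\|e^X-\iota-X\|\le\|X\|^2e^{\|X\|}$, it differs from its replacement
by at most $e^M(2+M)\eta$. These $s$ contribute at most $C\eta$, by
the previous argument. On the rest of $\Sigma_r$ the kernel $K_\tau$
vanishes, and the integral of $\prod_i\|\gamma(s_i)\|^2$ there is at
most $\binom r2\zeta M^{2r-2}/r!$. By~\eqref{eqn:dom}, these $s$
contribute at most $C\zeta^{1/2}$.
\end{proof}

\begin{proposition}\label{prp:kernel}
Let $\psi$ be a column generator, let $f\in L^2(\R_+;\mul)$ and let
$t\ge0$.
\begin{itemize}
\item[\textup{(i)}] The cocycle $j^\psi$ generated by $\psi$ is such
that $j^{\psi,f}_t:=j^\psi_t(\cdot)E_{\varepsilon(f)}=K[\ell,\gamma]$,
where
\[
\ell=1_{[0,t)}E^\omega\psi_{\wh f}\qquad\text{and}\qquad
\gamma=1_{[0,t)}\Delta\psi_{\wh f}+\iota\otimes f.
\]
\item[\textup{(ii)}] With $t':=\tau\lfloor t/\tau\rfloor$, the walk is
such that $J^f_t=K_\tau[\ell',\gamma']$, where
\[
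\ell'=1_{[0,t')}E^\omega m_{\wh{f_\tau}}\qquad\text{and}\qquad
\gamma'=1_{[0,t')}\Delta m_{\wh{f_\tau}}+\iota\otimes f_\tau.
\]
\end{itemize}
\end{proposition}
\begin{proof}
Define $j^\psi$ by the formula in~(i). By~\eqref{eqn:lip},
\begin{equation}\label{eqn:cont}
\|j^{\psi,f}_t-j^{\psi,f}_s\|\le
C\Bigl(\int_s^t\|\wh f(v)\|^2\rd v\Bigr)^{1/2}\qquad(0\le s\le t\le T),
\end{equation}
where $C$ depends only on $\kappa$, $T$ and bounds for $\|\psi\|_\col$
and $\|f\|_2$. Applying $E^{\varepsilon(g)}$ to~\eqref{eqn:kernel}
gives the perturbation series for the evolution generated by
\[
\ell+E^g\gamma=1_{[0,t)}E^{\wh g}\psi_{\wh f}+\langle g(\cdot),f(\cdot)\rangle\iota.
\]
Hence $E^{\varepsilon(g)}j^{\psi,f}_t=e^{\langle g,f\rangle}Y_t$, where
$Y_t=\iota+\int_0^tY_s\circ E^{\wh{g(s)}}\psi_{\wh{f(s)}}\rd s$. This
says that $j^\psi$ is adapted and solves the weak form of
$\mathrm{d}j_t=j_t\,\mathrm{d}\Lambda_\psi(t)$ with
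$j_0(a)=a\otimes I$. The equation for $Y$ has a unique locally bounded
solution, so $j^\psi$ is the cocycle of \cite{LiW,LiS} and
\cite[Theorem~2.9]{B3}.

For~(ii), insert~\eqref{eqn:step} at each site before
$\lfloor t/\tau\rfloor$, expand the product and apply~$D_\tau^*$.
\end{proof}

\subsection{Convergence in norm}

\begin{proposition}\label{prp:upper}
Let $\tau\le1$, and suppose $\|m\|_\col$ and $\|\psi\|_\col$ are at
most~$M$. Then
\[
\sup_{t\le T}\|J^f_t-j^{\psi,f}_t\|\le C\Bigl(
\Bigl(\int_0^T\|(m-\psi)_{\wh{f(s)}}\|^2\rd s\Bigr)^{1/2}
+\|f-f_\tau\|_2+w\Bigr),
\]
where $w^2:=\sup_i\int_{\cell_i}\|\wh f\|^2$ and $C$ depends only on
$M$, $T$, $\|f\|_2$ and~$\kappa$.
\end{proposition}
\begin{proof}
Use the notation of Proposition~\ref{prp:kernel}. The interval
$[t',t)$ lies in one cell and
$m_{\wh{f_\tau}}-\psi_{\wh f}=m_{f_\tau-f}+(m-\psi)_{\wh f}$. By the
Cauchy--Schwarz inequality, $\|\ell-\ell'\|_1+\|\gamma-\gamma'\|_2$
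therefore obeys the stated bound. For the pair $(\ell',\gamma')$,
Jensen's inequality gives $\eta\le Mw$ and $\zeta\le(M+1)^2w^2$. Now
apply both parts of Lemma~\ref{lem:kernel}.
\end{proof}

The converse rests on the fact that the generator can be read off from
the components with no particle and with one particle.

\begin{notation}
For $u:[0,h]\to\M$, define $S_h(u)\in\M$ and an operator $R_h(u)$ on
$\M(\mul)$ by
\[
S_h(u):=\int_0^hu(s)\rd s\qquad\text{and}\qquad
R_h(u)\gamma:=\int_0^hu(s)\bullet\gamma\bullet u(h-s)\rd s.
\]
Let $\Pi_h:\F\to\mul$ integrate the one-particle component over
$[0,h)$, so that $\|\Pi_h-\Pi_{h'}\|\le|h-h'|^{1/2}$.
\end{notation}

\begin{lemma}\label{lem:invert}
Let $f=c1_{[0,T)}$, where $c\in\mul$, and let $0<h\le T$.
\begin{itemize}
\item[\textup{(i)}] For $t\le T$, the zero-particle component of
$J^f_t$ is $u(t)=(\iota+\tau\ell^m_c)^{\lfloor t/\tau\rfloor}$. If $h$
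is a multiple of $\tau$ then
\begin{equation}\label{eqn:invert}
S_h(u)\,\ell^m_c=u(h)-\iota\qquad\text{and}\qquad
R_h(u)\gamma^m_c=\Pi_hJ^f_h.
\end{equation}
\item[\textup{(ii)}] The same identities hold, for every $h$, with $J$
replaced by $j^\psi$, $m$ by $\psi$ and $u(t)$ by
$\exp(t\ell^\psi_c)$.
\item[\textup{(iii)}] If $\|u(t)-\iota\|\le1/(8\kappa)$ on $[0,h]$
then $S_h(u)$ and $R_h(u)$ have inverses of norm at most $2/h$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A=\iota+\tau\ell^m_c$ and $h=N\tau$. The first identity
in~\eqref{eqn:invert} is a geometric sum. For $s$ interior to
$\cell_i$, where $i<N$, the one-particle kernel of $J^f_h$ is
$A^i\bullet\gamma^m_c\bullet A^{N-1-i}=u(s)\bullet\gamma^m_c\bullet u(h-s)$,
which gives the second. Part~(ii) is read from~\eqref{eqn:kernel} in
the same way. In~(iii), both $h^{-1}S_h(u)$ and $h^{-1}R_h(u)$ are
within $1/2$ of the identity.
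\end{proof}

\begin{theorem}\label{thm:vac}
Let $\tau_n\to0$ and let $\Phi_n:\V\to\V\matten\B(\mmul)$ be walk
generators. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] For each $x\in\mmul$, the sequence $m_{n,x}$
converges in $\M(\mmul)$.
\item[\textup{(b)}] There is a column generator $\psi$ such that
$\sup_{t\le T}\|J^{n,f}_t-j^{\psi,f}_t\|\to0$ for all
$f\in L^2(\R_+;\mul)$ and $T>0$.
\item[\textup{(c)}] For each $f=c1_{[0,1)}$, where $c\in\mul$, the
limit $\lim_nJ^{n,f}_t$ exists in $\M(\F)$ for every $t\in[0,1]$, and
is continuous at $t=0$.
\end{itemize}
When they hold, $\psi_x=\lim_nm_{n,x}$ for all $x\in\mmul$.
\end{theorem}
\begin{proof}
If (a) holds then $\sup_n\|m_n\|_\col<\infty$, by the
Banach--Steinhaus theorem, and $\psi_x:=\lim_nm_{n,x}$ is a column
generator. The integral in Proposition~\ref{prp:upper} tends to zero
by dominated convergence, and the other two terms tend to zero for
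every $f\in L^2$. This gives~(b). By~\eqref{eqn:cont}, (b)
implies~(c).

Assume (c) and fix~$c$. Let $\ell_n:=\ell^{m_n}_c$,
$\gamma_n:=\gamma^{m_n}_c$, $A_n:=\iota+\tau_n\ell_n$ and
$u_n(t):=A_n^{\lfloor t/\tau_n\rfloor}$. Then $u_n\to u$ pointwise on
$[0,1]$, where $u(t)\to u(0)=\iota$ as $t\to0$. Let
$\theta:=1/(24\kappa)$ and choose $h\in(0,1/2]$ such that
$\|u-\iota\|<\theta$ on $[0,2h]$. The measure of
\[
B_n:=\{t\in[0,2h]:\|u_n(t)-\iota\|\ge\theta\}
\]
tends to zero, so is less than $h/2$ for large~$n$. For such $n$, and
any integer $i\ge0$ with $i\tau_n\le h$, there is $t\in[0,h]$ such
that neither $t$ nor $t+i\tau_n$ lies in~$B_n$. Since
$A_n^i=u_n(t+i\tau_n)u_n(t)^{-1}$,
\[
\|A_n^i-\iota\|\le2\theta/(1-\theta)\le1/(8\kappa).
\]
Thus Lemma~\ref{lem:invert}(iii) applies to $u_n$ on $[0,h_n]$, where
$h_n:=\tau_n\lfloor h/\tau_n\rfloor$.

By dominated convergence, $S_{h_n}(u_n)\to S_h(u)$. The inverses are
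uniformly bounded, so they converge too. Hence
$\ell_n=S_{h_n}(u_n)^{-1}(u_n(h)-\iota)$ converges, to $\ell$ say. It
follows that $u_n(t)\to e^{t\ell}$ uniformly on $[0,1]$, so
$R_{h_n}(u_n)\to R_h(u)$ in norm. As $J^{n,f}_{h_n}=J^{n,f}_h$, the
sequence
\[
\gamma_n=R_{h_n}(u_n)^{-1}\,\Pi_{h_n}J^{n,f}_h
\]
also converges. By~\eqref{eqn:lg}, so does $m_{n,\wh c}$, and the
vectors $\wh c$ span~$\mmul$. This is~(a). Finally, $j^\psi$
determines $\psi$, by Lemma~\ref{lem:invert}.
\end{proof}

When these conditions hold, the walks are said to \emph{converge in
norm}. Continuity at zero cannot be omitted from~(c), as the choice
$\Phi_n=0$ shows.

\begin{theorem}\label{thm:rate}
Let $\psi$ be a column generator and let $f=c1_{[0,T)}$, where $T>0$
and either $c\ne0$ or $\Delta\psi_\omega\ne0$. There are constants
$C$, $\tau_0>0$ such that, for every $\tau\le\tau_0$ and every walk
generator~$\Phi$, the quantities
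\[
\epsilon:=\sup_{t\le T}\|J^f_t-j^{\psi,f}_t\|\qquad\text{and}\qquad
\sigma:=\|m_{\wh c}-\psi_{\wh c}\|+\tau^{1/2}
\]
satisfy
$C^{-1}\min(\sigma,1)\le\min(\epsilon,1)\le C\min(\sigma,1)$.
\end{theorem}
\begin{proof}
Suppose $\sigma\le1$. For $t\le T$, the only column of $m$ which
occurs in Proposition~\ref{prp:kernel} is $m_{\wh c}$. There
$\|\ell-\ell'\|_1+\|\gamma-\gamma'\|_2\le C\sigma$, and $\eta$,
$\zeta\le C\tau$ for the pair $(\ell',\gamma')$. Hence
$\epsilon\le C\sigma$, by Lemma~\ref{lem:kernel}.

It remains to show that $\sigma\le C\epsilon$ if
$\epsilon\le1/(16\kappa)$. Let $u(t):=\exp(t\ell^\psi_c)$, and choose
$\tau_0\le\min(T,1)$ such that $\|u-\iota\|\le1/(16\kappa)$ on
$[0,\tau_0]$. Let $u'$ be the zero-particle component of $J^f$ and let
$h:=\tau\lfloor\tau_0/\tau\rfloor\ge\tau_0/2$. Since
$\|u'-u\|\le\epsilon$, Lemma~\ref{lem:invert}(iii) applies to $u'$,
and $S_h(u')-S_h(u)$ and $R_h(u')-R_h(u)$ have norm at most
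$C\epsilon$. By parts (i) and~(ii) of that lemma,
\begin{align*}
S_h(u')(\ell^m_c-\ell^\psi_c)&=u'(h)-u(h)+\bigl(S_h(u)-S_h(u')\bigr)\ell^\psi_c\\
\text{and}\quad R_h(u')(\gamma^m_c-\gamma^\psi_c)&=\Pi_h(J^f_h-j^{\psi,f}_h)+
\bigl(R_h(u)-R_h(u')\bigr)\gamma^\psi_c.
\end{align*}
Therefore $\|m_{\wh c}-\psi_{\wh c}\|\le C\epsilon$.

Now suppose $c\ne0$. The pairs $s_1<s_2<T$ which share a cell form a
set of measure at least $T\tau/4$. On it, the kernel of $J^f_0$
vanishes and that of $j^{\psi,f}_0$ is $\iota\otimes c\otimes c$, so
$\epsilon\ge\frac12(T\tau)^{1/2}\|c\|^2$. If $c=0$, take $t=\tau/2$.
Then $\Pi_tJ^0_t=0$, whereas
$\|\Pi_tj^{\psi,0}_t\|\ge\frac12t\|\Delta\psi_\omega\|$ by
Lemma~\ref{lem:invert}, so
$\epsilon\ge\frac12t^{1/2}\|\Delta\psi_\omega\|$. In both cases
$\tau^{1/2}\le C\epsilon$.
\end{proof}

\begin{remark}
The term $\tau^{1/2}$ is in general present even at a fixed time $t>0$
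and for $f=0$. Suppose $\gamma\bullet\gamma\ne0$, where
$\gamma:=\Delta\psi_\omega$. The two-particle kernel of $j^{\psi,0}_t$
is continuous near the origin, where its limit is
$\gamma\bullet\gamma\bullet\exp(t\ell^\psi_0)\ne0$. That of any walk
vanishes on pairs which share a cell. Hence
$\|J^0_t-j^{\psi,0}_t\|\ge C^{-1}\tau^{1/2}$ for all small $\tau$,
however $\Phi$ is chosen.
\end{remark}

\subsection{Pointwise convergence}

\begin{theorem}\label{thm:point}
Suppose $\tau_n\to0$ and $\sup_n\|m_n\|_\col<\infty$. Then
$J^{n,f}_t(a)$ converges in norm for all $a\in\V$, $f$ and $t$ if and
only if
\begin{equation}\label{eqn:word}
(m_{n,x_1}\bullet\dots\bullet m_{n,x_q})(a)
\end{equation}
converges in norm for all $a\in\V$, $q\ge1$ and
$x_1,\dots,x_q\in\mmul$. In this case $\psi_x(a):=\lim_nm_{n,x}(a)$
defines a column generator, and $J^{n,f}_t(a)\to j^{\psi,f}_t(a)$
locally uniformly in~$t$. If $\mmul$ is finite dimensional then it
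suffices to take $q=1$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prp:upper} with $\psi=m_n$, the walk $J^n$ may be
replaced throughout by the cocycle $j^{m_n}$.

Suppose the products~\eqref{eqn:word} converge. Their limits are the
corresponding products for~$\psi$: applying
$E^{y_1\otimes\dots\otimes y_q}$ gives a composition of uniformly
bounded, strongly convergent operators on~$\V$. Expand each $P$ in the
kernel of $j^{m_n,f}_t$ as a Dyson series. When evaluated at $a$, each
integrand is a finite sum of terms of the form~\eqref{eqn:word}, with
$q\ge0$, multiplied on the left by noise operators which do not depend
on~$n$. Dominated convergence shows that the kernel, evaluated at $a$,
converges for almost every~$s$. A second application, using
\eqref{eqn:dom} and~\eqref{eqn:pyth}, gives
$j^{m_n,f}_t(a)\to j^{\psi,f}_t(a)$. The convergence is locally
uniform, by~\eqref{eqn:cont}.

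Conversely, suppose the cocycles converge pointwise. Fix
$c_1,\dots,c_q\in\mul$ and $S\subseteq\{1,\dots,q\}$. Let $f$ take the
values $c_1,\dots,c_q$ on consecutive intervals of lengths
$t_1,\dots,t_q\ge0$, starting from zero, and vanish afterwards. Let
$t=\sum_it_i$. Integrating the $|S|$-particle component of
$j^{m_n,f}_t$ over the product of the intervals labelled by $S$ gives
$G_{n,1}(t_1)\bullet\dots\bullet G_{n,q}(t_q)$, where
\[
G_{n,i}(z):=\begin{cases}
\exp(z\ell^{m_n}_{c_i})&\text{if }i\notin S,\\
R_z\bigl(\exp(\,\cdot\,\ell^{m_n}_{c_i})\bigr)\gamma^{m_n}_{c_i}&\text{if }i\in S.
\end{cases}
\]
This product therefore converges pointwise. Taking each
$t_i\in\{0,h\}$, so does the product of the quotients
$h^{-1}(G_{n,i}(h)-G_{n,i}(0))$. As $h\to0$, these quotients tend to
$\ell^{m_n}_{c_i}$ or $\gamma^{m_n}_{c_i}$ in norm, uniformly in~$n$.
Hence all products of such maps converge pointwise, and
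\eqref{eqn:word} converges by~\eqref{eqn:lg} and linearity.

If $\mmul$ is finite dimensional then~\eqref{eqn:word} has finitely
many entries, and these converge once they do so for $q=1$, as noted
above.
\end{proof}

\begin{example}
Neither qualification in Theorem~\ref{thm:point} can simply be
dropped. Let $\V$ be the algebra of convergent sequences, acting on
$\ell^2$, with minimal projections~$p_n$.

If $\mmul=\C$ and $\Phi_n(a)=a-(a_n-\lim a)p_n$ then the walks
converge pointwise to the identity, but $m_n(a)$ is unbounded for
$a=(\tau_n^{1/2})_n$.

Next, let $\mul$ have orthonormal basis $(x_j)_{j\ge1}$, and let
$\ell_n(a):=(a_n-\lim a)p_n$ and $\alpha(a):=(\lim a)\sum_jE_{x_j}p_j$.
Take $m_{n,\omega}=\ell_n\otimes\omega+\alpha$ and $m_{n,x}=0$ for
$x\in\mul$. The $m_n$ are uniformly bounded and converge pointwise,
but $(\ell_n\bullet\alpha)(1)=E_{x_n}p_n$ does not converge, so
neither do the walks.
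\end{example}

\section{Walks with an arbitrary normal particle state}\label{sec:main}

\begin{notation}
Let $\rho$ have density matrix $\sum_j\lambda_j|e_j\rangle\langle e_j|$,
where $(e_j)$ is an orthonormal basis of~$\Ks$, so that $\Ks_0$ is the
closed span of those $e_j$ with $\lambda_j>0$. Following
\cite[Section~3]{B3}, let
\[
\mmul:=\Ks\otimes\overline{\Ks_0},\qquad\pi(X):=X\otimes I\qquad\text{and}\qquad
\omega:=\sum_{\lambda_j>0}\lambda_j^{1/2}e_j\otimes\overline{e_j},
\]
where the bar denotes the conjugate space. Then
$\wt\rho(T)=E^\omega\wt\pi(T)E_\omega$. The walk with generator
$\Phi:\V\to\V\matten\B(\Ks)$ and particle state $\rho$ is the walk of
Section~\ref{sec:vac} generated by $\wt\pi\circ\Phi$.

The \emph{components} of a column generator $\psi$ are
\[
\Lind:=E^\omega\psi_\omega,\quad\alpha:=\Delta\psi_\omega,\quad
\beta_x:=E^\omega\psi_{\Delta x}\quad\text{and}\quad
\mu_x:=\Delta\psi_{\Delta x}\qquad(x\in\mmul).
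\]
They are the coefficients of time, creation, annihilation and gauge.
\end{notation}

\begin{theorem}\label{thm:main}
Let $\tau_n\to0$, let $\Phi_n:\V\to\V\matten\B(\Ks)$ and let
$\Theta_n:=\wt\pi\circ\Phi_n'$. The walks with generators $\Phi_n$ and
particle state $\rho$ converge in norm, in the equivalent senses
\textup{(b)} and \textup{(c)} of Theorem~\ref{thm:vac}, if and only if
the following limits exist in norm:
\begin{itemize}
\item[\textup{(i)}] $\Lind:=\lim_n\tau_n^{-1}\,\wt\rho\circ\Phi_n'$;
\item[\textup{(ii)}] $\alpha:=\lim_n\tau_n^{-1/2}\,\Theta_n(\cdot)E_\omega$;
\item[\textup{(iii)}] $\beta_x:=\lim_n\tau_n^{-1/2}E^\omega\Theta_n(\cdot)E_x$,
for each $x\in\mmul$;
\item[\textup{(iv)}] $\nu_\xi:=\lim_n\Phi_n'(\cdot)E_\xi$, for each $\xi\in\Ks$.
\end{itemize}
The limit is then $j^\psi$, where $\psi$ has components $\Lind$,
$\alpha$, $\beta$ and $\mu$, with
$\mu_{\xi\otimes\overline\eta}=\nu_\xi\otimes\overline\eta$.
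\end{theorem}
\begin{proof}
The modification of $\wt\pi\circ\Phi_n$ has columns
\begin{align*}
m_{n,\omega}&=\tau_n^{-1}(\wt\rho\circ\Phi_n')\otimes\omega+
\tau_n^{-1/2}\Delta\Theta_n(\cdot)E_\omega\\
\text{and}\quad
m_{n,x}&=\tau_n^{-1/2}\bigl(E^\omega\Theta_n(\cdot)E_x\bigr)\otimes\omega+
\Delta\Theta_n(\cdot)E_x\qquad(x\in\mul).
\end{align*}
If (i) holds then $\tau_n^{-1/2}E^\omega\Theta_n(\cdot)E_\omega\to0$.
Thus $m_{n,\omega}$ converges if and only if (i) and~(ii) hold. Given
these, $m_{n,x}$ converges for all $x\in\mul$ if and only if (iii)
holds and $\Theta_n(\cdot)E_x$ converges for all $x\in\mmul$; its limit
is then~$\mu_x$.

The last condition implies~(iv), on taking
$x=\xi\otimes\overline{e_j}$. Conversely, (iv) gives convergence for
elementary tensors~$x$, and a bound
$\|\Phi_n'(\cdot)E_\xi\|\le C\|\xi\|$ by the Banach--Steinhaus theorem.
For $x=\sum_j\xi_j\otimes\overline{e_j}$ it follows that
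\[
\|\Theta_n(\cdot)E_x\|^2\le\sum_j\|\Phi_n'(\cdot)E_{\xi_j}\|^2\le C^2\|x\|^2,
\]
so convergence extends to all~$x$. Now apply Theorem~\ref{thm:vac}.
\end{proof}

\begin{corollary}\label{cor:real}
Suppose $\V$ is self adjoint, $\Phi_n(a^*)=\Phi_n(a)^*$ and
$\sup_n\|\Phi_n\|<\infty$, as for $*$-homomorphisms or completely
positive contractions on a $C^*$~algebra. Then \textup{(iii)} is
redundant, and \textup{(iv)} is required only for $\xi\in\Ks_0^\perp$.
In particular, if $\rho$ is faithful then the walks converge in norm
if and only if \textup{(i)} and \textup{(ii)} hold.
\end{corollary}
\begin{proof}
As $E^\omega\Theta_n(a)=(\Theta_n(a^*)E_\omega)^*$, (ii)
implies~(iii). It also implies that
$\lambda_j^{1/2}\Phi_n'(\cdot)E_{e_j}=E^{\overline{e_j}}\Theta_n(\cdot)E_\omega\to0$
whenever $\lambda_j>0$. By the uniform bound, (iv) holds on $\Ks_0$
with limit zero.
\end{proof}

\begin{remark}
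The theorem of~\cite{B3} is obtained as follows. Let $\Psi_n$ be the
map~\eqref{eqn:old} formed from $\Phi_n$ and~$\tau_n$. Let $\delta$
apply $\delta_0$ to the top-left corner and annihilate the others, and
let $P$ be the projection onto $\Ks_0^\perp$. Then, as in
\cite[Lemma~4.4]{B3},
\[
\Phi_n'=\tau_n\,\delta\Psi_n+\tau_n^{1/2}(\delta^\perp\Psi_n-P\Psi_nP)+P\Psi_nP.
\]
Also $\wt\rho\circ\delta=\wt\rho$ and $\pi(P)\omega=0$. If
$\Psi_n\to\Psi$ in norm then (i)--(iv) therefore hold, with
\[
\Lind=\wt\rho\circ\Psi,\quad\alpha=\wt\pi(\delta^\perp\Psi)E_\omega,\quad
\beta_x=E^\omega\wt\pi(\delta^\perp\Psi)E_x\quad\text{and}\quad
\nu_\xi=P\Psi PE_\xi.
\]
This is the limit found in~\cite{B3}. The strong-convergence
hypothesis used there is equivalent to norm convergence if $\Ks$ is
infinite dimensional \cite[Remark~2.15]{B3}. Otherwise it is pointwise
convergence of $\Psi_n$, which makes the $m_n$ pointwise convergent
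and hence bounded, so Theorem~\ref{thm:point} applies.

When $\Ks$ is finite dimensional, (i)--(iv) say exactly that
\eqref{eqn:old} converges in norm for the conditional expectation onto
the scalars. In infinite dimensions they are strictly weaker, for
every choice of conditional expectation; see Example~\ref{exm:osc}.
\end{remark}

\section{Thermalisation and the limit cocycles}\label{sec:therm}

In this section $\Ks$ is separable and its basis is $e_1,e_2,\dots$.
Let $\mathsf{N}:=I_\Ks\otimes\B(\overline{\Ks_0})$, the commutant of
the range of~$\pi$. Let $Q_r$ project onto the span of
$\{e_j:j\le r,\ \lambda_j>0\}$, and let
$q_r:=I_\Ks\otimes\overline{Q_r}\in\mathsf{N}$.

\begin{theorem}\label{thm:limits}
Let $\tau_n\to0$. The cocycle $j^\psi$ is a norm limit of walks with
particle state $\rho$ and step sizes $\tau_n$ if and only if the
components of $\psi$ satisfy
\begin{equation}\label{eqn:therm}
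\beta_{y\omega}=E^{y^*\omega}\alpha,\qquad\mu_{yx}=y\mu_x\qquad\text{and}\qquad
\lim_{r\to\infty}\|(I-q_r)\alpha\|=0
\end{equation}
for all $y\in\mathsf{N}$ and $x\in\mmul$.
\end{theorem}
\begin{proof}
Each $y\in\mathsf{N}$ commutes with $\Theta_n(a)$, so the first two
conditions follow from Theorem~\ref{thm:main}. For the same reason,
\[
\|(I-q_r)\Theta_n(\cdot)E_\omega\|\le\|\Theta_n\|\,\|(I-q_r)\omega\|\to0
\qquad\text{as }r\to\infty,
\]
and this property passes to the norm limit~$\alpha$.

Conversely, assume~\eqref{eqn:therm}. Taking $y$ to be a matrix unit
in the first condition gives
\begin{equation}\label{eqn:units}
\lambda_j^{1/2}\beta_{e_j\otimes\overline{e_i}}=
\lambda_i^{1/2}E^{e_i\otimes\overline{e_j}}\alpha
\qquad\text{whenever }\lambda_i,\lambda_j>0.
\end{equation}
Define $Z_r:\V\to\V\matten\B(\Ks)$ by
$Z_r(a):=\sum_{j\le r}Z_{r,j}(a)E^{e_j}$, where
\[
Z_{r,j}:=\begin{cases}
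\lambda_j^{-1/2}E^{\overline{e_j}}\alpha&\text{if }\lambda_j>0,\\[0.5ex]
\sum_{i\le r,\,\lambda_i>0}\lambda_i^{-1/2}\beta_{e_j\otimes\overline{e_i}}\otimes e_i
&\text{if }\lambda_j=0.
\end{cases}
\]
Then $\wt\pi(Z_r)E_\omega=q_r\alpha\to\alpha$, and in particular
$\wt\rho\circ Z_r\to E^\omega\alpha=0$. Since
$E^\omega\wt\pi(Z_r)E_{e_j\otimes\overline{e_i}}=\lambda_i^{1/2}E^{e_i}Z_{r,j}$
for $j\le r$, the identity~\eqref{eqn:units} shows that
$E^\omega\wt\pi(Z_r)E_x=\beta_{p_rx}$. Here $p_r$ projects onto the
closed span of those $e_j\otimes\overline{e_i}$ for which $j\le r$ and
either $\lambda_j>0$ or $i\le r$. Thus
$E^\omega\wt\pi(Z_r)E_x\to\beta_x$ for each~$x$.

By the second condition, again with matrix units,
$\mu_{\xi\otimes\overline\eta}=\nu_\xi\otimes\overline\eta$ for a
bounded linear map $\nu:\Ks\to\M(\Ks)$. Moreover
$\mu_{y\omega}=y\mu_\omega=0$ and
$E^{y^*\omega}\mu_x=E^\omega\mu_{yx}=0$, and $\mathsf{N}\omega$ is dense
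in $\Ks_0\otimes\overline{\Ks_0}$. So $\nu_\xi=0$ for $\xi\in\Ks_0$,
and each $\nu_\xi(a)$ has range in $\ini\otimes\Ks_0^\perp$. Hence
$Y_r(a):=\sum_{j\le r}\nu_{e_j}(a)E^{e_j}$ satisfies
\[
\wt\pi(Y_r)E_\omega=0,\qquad E^\omega\wt\pi(Y_r)=0\qquad\text{and}\qquad
Y_r(\cdot)E_\xi\to\nu_\xi.
\]
Choose $r=r(n)\to\infty$ so slowly that $\tau_n^{1/2}\|Z_r\|\to0$, with
$r=\dim\Ks$ if this is finite, and set
\[
\Phi_n(a):=\bigl(a+\tau_n\Lind(a)\bigr)\otimes I+
\tau_n^{1/2}\bigl(Z_r(a)-\wt\rho(Z_r(a))\otimes I\bigr)+Y_r(a).
\]
The limits (i)--(iv) of Theorem~\ref{thm:main} exist and equal
$\Lind$, $\alpha$, $\beta$ and~$\nu$.
\end{proof}

\begin{remark}
The last condition in~\eqref{eqn:therm} is automatic if $\V$ or
$\Ks_0$ is finite dimensional. For a faithful state, the proof shows
that $\mu=0$ and that $\alpha$ determines~$\beta$. The absence of gauge
terms in~\cite{AtJ,B2} is thus a feature of every norm limit, whatever
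the scaling. The link between $\alpha$ and $\beta$ is akin to the
partial conjugation of quasifree calculus~\cite{BGLZ}.
\end{remark}

\begin{corollary}
If $N:=\dim\Ks<\infty$ then there is a subspace
$\mathcal{G}\subseteq\B(\mmul)$ of dimension $N^2$, containing
$|\omega\rangle\langle\omega|$, such that the limit generators are
precisely the elements of $\M\otimes\mathcal{G}$. Apart from time,
exactly $N^2-1$ linearly independent integrators are therefore needed
to drive all the limit cocycles.
\end{corollary}
\begin{proof}
The first two conditions in~\eqref{eqn:therm} are linear equations,
with scalar coefficients, for the matrix entries of~$\psi$. Let
$\mathcal{G}$ be the space of scalar solutions and let $k:=\dim\Ks_0$.
The map $y\mapsto y\omega$ is a bijection from $\mathsf{N}$ onto
$\Ks_0\otimes\overline{\Ks_0}$. The free parameters are thus $\Lind$,
$\alpha$, the restriction of $\beta$ to
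$\Ks_0^\perp\otimes\overline{\Ks_0}$ and the operator $\nu$ on
$\Ks_0^\perp$. They number
\[
1+(Nk-1)+(N-k)k+(N-k)^2=N^2.\qedhere
\]
\end{proof}

For comparison, \cite[Proposition~4.7]{B3} counts creation,
annihilation and gauge components separately. For the scalar
conditional expectation it gives the upper bound
$2(Nk-1)+(N-k)^2k^2$, which exceeds $N^2-1$ by $(k^2-1)(1+(N-k)^2)$.

\section{Applications}\label{sec:app}

Let $\V=\B(\ini)$, and note that $a\mapsto(a\otimes I)T$ has
completely bounded norm~$\|T\|$.

\subsection{Hudson--Parthasarathy evolutions}

Recall, for example from \cite[Section~1]{BGL}, that the unitary
Hudson--Parthasarathy cocycles with bounded coefficients correspond to
the generators
\begin{equation}\label{eqn:hp}
\psi(a)=(a\otimes I)\begin{bmatrix}
-\I H_0-\frac12L^*L&-L^*W\\[0.5ex]L&W-I\end{bmatrix},
\end{equation}
where $H_0\in\B(\ini)$ is self adjoint, $L\in\B(\ini;\ini\otimes\mul)$
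and $W\in\B(\ini\otimes\mul)$ is unitary. The first result shows that
nothing is lost in Theorem~\ref{thm:limits} by insisting on unitary
walks.

\begin{proposition}
Let $\Ks$ be separable and let $\tau_n\to0$. If the
generator~\eqref{eqn:hp} satisfies~\eqref{eqn:therm} then $j^\psi$ is
the norm limit of walks with particle state $\rho$ and generators
$a\mapsto(a\otimes I)U_n$, where each $U_n$ is unitary.
\end{proposition}
\begin{proof}
Extend $W$ by the identity on $\ini\otimes\C\omega$. By the second
condition in~\eqref{eqn:therm}, $W$ commutes with~$\mathsf{N}$. Hence
$W=\wt\pi(W_0)$ for a unitary $W_0$, and $WE_{y\omega}=E_{y\omega}$ for
all $y\in\mathsf{N}$. For $\lambda_j>0$, let
$L_j:=\lambda_j^{-1/2}E^{\overline{e_j}}L$. Then~\eqref{eqn:units} says
that $E^{e_i}L_j=-(E^{e_j}L_i)^*$. With
$A_r:=\sum_{j\le r,\,\lambda_j>0}L_jE^{e_j}$, it follows that
$X_r:=A_r-A_r^*(I-Q_r)$ is skew adjoint and
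\[
\wt\pi(X_r)E_\omega=q_rL+\pi(Q_r)(I-q_r)L\to L.
\]
As $\wt\rho(X_r)\to E^\omega L=0$, the same is true after subtracting
$\wt\rho(X_r)\otimes I$, so assume that $\wt\rho(X_r)=0$. Let
$r=r(n)\to\infty$ so slowly that $\tau_n^{1/2}(1+\|X_r\|)^3\to0$. Then
\[
U_n:=e^{-\I\tau_nH_0\otimes I}\exp(\tau_n^{1/2}X_r)W_0=
\bigl(I+\tau_n^{1/2}X_r+\tau_n(\tfrac12X_r^2-\I H_0\otimes I)+o(\tau_n)\bigr)W_0.
\]
Since $\wt\rho(X_r^2)\to-L^*L$ and $E^\omega\wt\pi(X_r)\to-L^*$, the
limits in Theorem~\ref{thm:main} exist and give~\eqref{eqn:hp}.
\end{proof}

\begin{notation}
Let $H$ and $Z$ be self-adjoint operators in $\ini\otimes\Ks$, where
$H$ is bounded but $Z$ need not be. Let
\[
U_\tau:=\exp\bigl(-\I\tau(H+\tau^{-1/2}Z)\bigr)\qquad\text{and}\qquad
\wt Z:=Z\otimes I_{\overline{\Ks_0}},
\]
and let $\Xi_R$ be the spectral projection of $\wt Z$ for
$\{\lambda:|\lambda|>R\}$. Convergence as $\tau\to0$ means convergence
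along every null sequence. Unlike in \cite[Theorem~5.5]{B3}, the
Hamiltonian has no scattering term of order~$\tau^{-1}$.
\end{notation}

\begin{theorem}\label{thm:donsker}
The walks with particle state $\rho$ and generators
$a\mapsto(a\otimes I)U_\tau$ converge in norm as $\tau\to0$ if and only
if
\begin{itemize}
\item[\textup{(a)}] $L:=-\I\wt ZE_\omega$ is everywhere defined, and so
bounded,
\item[\textup{(b)}] $E^\omega L=0$, and
\item[\textup{(c)}] $\|\Xi_RL\|\to0$ and $\|\Xi_RE_x\|\to0$ as
$R\to\infty$, for each $x\in\mmul$.
\end{itemize}
The limit has generator~\eqref{eqn:hp} with this $L$, with
$H_0=\wt\rho(H)$ and with $W=I$. If $\ini$ is finite dimensional then
\textup{(c)} follows from \textup{(a)}, so the walks converge if and
only if $Z$ has finite variance and mean zero with respect to~$\rho$.
\end{theorem}
\begin{proof}
Let $s:=\tau^{1/2}$, $Y:=\wt\pi(U_\tau)-I$ and
$\Gamma_s:=\exp(-\I s\wt Z)$. By Theorem~\ref{thm:main} and its proof,
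the walks converge if and only if
\begin{equation}\label{eqn:four}
\tau^{-1}E^\omega YE_\omega,\qquad s^{-1}YE_\omega,\qquad
s^{-1}E^\omega YE_x\quad\text{and}\quad YE_x
\end{equation}
converge in norm for each $x\in\mmul$. Duhamel's formula gives
\[
\wt\pi(U_\tau)-\Gamma_s=-\I\tau\int_0^1\Gamma_{\theta s}\,\wt\pi(H)\,
e^{-\I(1-\theta)(\tau\wt\pi(H)+s\wt Z)}\rd\theta,
\]
so $Y$ may be replaced by $\Gamma_s-I$ in the last three families.
If (a) holds then both exponentials in the integrand, and their
adjoints, move $E_\omega$ by $O(s)$. Let $\exp_1(z):=(e^z-1)/z$ and
$\exp_2(z):=(e^z-1-z)/z^2$, which are continuous and bounded on the
imaginary axis. The spectral theorem then gives, under~(a),
\begin{align}
s^{-1}(\Gamma_s-I)E_\omega&=\exp_1(-\I s\wt Z)L\label{eqn:e1}\\
\text{and}\quad\tau^{-1}E^\omega YE_\omega&=
s^{-1}E^\omega L-\I\wt\rho(H)-L^*\exp_2(-\I s\wt Z)L+O(s).\label{eqn:e2}
\end{align}

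Assume (a)--(c). If $g$ is bounded and continuous, and $T$ is $L$ or
$E_x$, then splitting $T$ as $\Xi_RT+(I-\Xi_R)T$ shows that
$g(s\wt Z)T\to g(0)T$ in norm. Thus the first, second and fourth
families in~\eqref{eqn:four} tend to $-\I\wt\rho(H)-\frac12L^*L$, $L$
and~$0$. Replacing $s$ by $-s$ in~\eqref{eqn:e1} and taking adjoints
shows that the third tends to $-L^*E_x$.

Conversely, assume that the four families converge. The second is
bounded for small~$s$, so Fatou's lemma, applied to the spectral
measure of $u\otimes\omega$, gives~(a). By~\eqref{eqn:e1} its limit
is~$L$, and~\eqref{eqn:e2} gives~(b). Since
$\|\Xi_RE_\omega\|\le\|L\|/R$,
\[
\|\Xi_RL\|\le\|L-s^{-1}(\Gamma_s-I)E_\omega\|+2\|L\|/(sR).
\]
Letting $R\to\infty$ and then $s\to0$ gives the first half of~(c). As
$\Gamma_s\to I$ strongly, the fourth family has limit zero. Finally,
$1-(\sin z)/z\ge\frac12$ for $|z|\ge2$, so
\[
\tfrac12\|\Xi_{2/s}E_x\|^2\le
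\Bigl\|s^{-1}\int_0^sE^x\bigl(I-\cos(v\wt Z)\bigr)E_x\rd v\Bigr\|\to0,
\]
which is the second half. The last claim holds because $\Xi_R\to0$
strongly.
\end{proof}

\begin{remark}
If $\rho$ is faithful then the second half of~(c) follows from~(a),
since $\|\Xi_RE_{y\omega}\|\le\|y\|\,\|L\|/R$ for $y\in\mathsf{N}$ and
such vectors $y\omega$ are dense. For a vector state and
finite-dimensional limit noise, sufficient conditions for strong
convergence with unbounded particle operators are given in
\cite[Theorem~2]{BvH}.
\end{remark}

\begin{example}\label{exm:osc}
Let $\Ks$ have basis $(e_j)_{j\ge0}$, let $be_j=j^{1/2}e_{j-1}$ and let
$\lambda_j=(1-q)q^j$, where $0<q<1$. For non-zero $B\in\B(\ini)$, let
$Z$ be the closure of $B\otimes b^*+B^*\otimes b$ on the span of the
vectors $u\otimes e_j$. Since
\[
\|Z^pE_{e_j}\|\le(2\|B\|)^p\bigl((j+p)!/j!\bigr)^{1/2},
\]
these are analytic vectors, so $Z$ is self adjoint by Nelson's theorem.
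The same bound shows that $\wt Z^2E_\omega$ is bounded, whence
$\|\Xi_RL\|\le\|\wt ZL\|/R$. With $\overline n:=q/(1-q)$,
\[
L=-\I\bigl((\overline n+1)^{1/2}E_{x_+}B+\overline n^{1/2}E_{x_-}B^*\bigr),
\]
where $x_+$ and $x_-$ are the orthonormal vectors in $\mul$
proportional to $(b^*\otimes I)\omega$ and $(b\otimes I)\omega$. Thus
the walks converge in norm, to the solution of the quantum Langevin
equation for a bath with mean occupation number~$\overline n$. By
\eqref{eqn:e1} and~\eqref{eqn:e2},
$\|m_\omega-\psi_\omega\|=O(\tau^{1/2})$. By Theorem~\ref{thm:rate},
the error on the vacuum is therefore of exact order~$\tau^{1/2}$.

Convergence of~\eqref{eqn:old}, for any conditional expectation, would
give $\|U_\tau-I\|\to0$. This would make the group $e^{-\I sZ}$ norm
continuous, which is impossible because $Z$ is unbounded.
\end{example}

\subsection{Evans--Hudson evolutions}

\begin{theorem}
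Suppose conditions \textup{(a)}--\textup{(c)} of
Theorem~\ref{thm:donsker} hold, and $L$ is a norm limit of finite sums
$\sum_iE_{x_i}b_i$ with $b_i\in\B(\ini)$. (The latter is so in
Example~\ref{exm:osc} and whenever $\ini$ is finite dimensional.) Then
the walks with generators $a\mapsto U_\tau^*(a\otimes I)U_\tau$
converge in norm. The limit has $\mu=0$,
\[
\Lind(a)=\I[\wt\rho(H),a]-\tfrac12\{L^*L,a\}+L^*(a\otimes I)L,\qquad
\alpha(a)=(a\otimes I)L-La
\]
and $\beta_x(a)=\alpha(a^*)^*E_x$.
\end{theorem}
\begin{proof}
With $Y$ and $s$ as in the previous proof,
\[
\Theta(a)=(a\otimes I)Y+Y^*(a\otimes I)+Y^*(a\otimes I)Y.
\]
That proof, applied also to $-H$ and $-Z$, shows that
$s^{-1}YE_\omega\to L$, $s^{-1}Y^*E_\omega\to-L$, $YE_x\to0$ and
$Y^*E_x\to0$. Together with the limit of~\eqref{eqn:e2}, these give
conditions (i) and~(iv) of Theorem~\ref{thm:main}. They also
give~(ii), provided that $a\mapsto Y^*(a\otimes I)L$ tends to zero in
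completely bounded norm. This holds for finite sums, because
$Y^*(a\otimes I)E_{x}b=Y^*E_{x}ab$, and so in general, because
$\|Y\|\le2$. Corollary~\ref{cor:real} completes the proof.
\end{proof}

\end{document}
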